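\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\dx}{\Delta x}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Strongly stable explicit time integration of arbitrary order\\ for nonlinear semi-dissipative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A time integration scheme is strongly stable if it preserves the decay of a norm or, more generally, of a convex entropy. It is proved that explicit schemes can combine this property with any order of convergence for all nonlinear, non-autonomous, semi-dissipative systems. The time step is restricted only by the Lipschitz constant. For inner product norms, we construct explicit general linear methods of every order $p$ with $2p+2$ stages and any Courant number below one. We also construct strongly stable explicit Runge--Kutta methods with $\bigO(\ell)$ stages, Courant number $\ell$, and error $\bigO((\tau/\ell)^p+2^{-\ell})$ for the time step $\tau$. The construction extends to all uniformly convex entropies with bounded Hessian, and it involves no implicit solve, relaxation, or limiter. Applied to an entropy stable or entropy conservative semi-discretization of a system of conservation laws, it gives a local, conservative, high-order scheme with a fully discrete cell entropy inequality.
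\end{abstract}

\section{Introduction}

Semi-discrete approximations of hyperbolic equations are usually designed in such a way that a norm or an entropy of the solution is nonincreasing \cite{Tad03}. They are then usually integrated by an explicit method, and one would like this method to be strongly stable, i.e., to keep the monotonicity under a Courant condition. For \emph{linear autonomous} systems, the question is well studied. The three-stage third-order Runge--Kutta method is strongly stable \cite{Tad02}, the classical fourth-order method is not \cite{SunShu17}, and general criteria are due to Sun and Shu \cite{SunShu19} and to Achleitner, Arnold, and J\"ungel \cite{AAJ23}. The problems that motivate this theory, however, are nonlinear, and for them many standard methods fail \cite{Ran21,RaKe20}.

In this work, we show that explicit schemes can be strongly stable for all nonlinear problems with a Lipschitz right-hand side and yet converge with any prescribed order. This holds for inner product norms and for uniformly convex entropies, and the equation need not provide any dissipation.

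We consider systems
\begin{equation}\label{ODE}
  \frac{\mathrm{d}u}{\mathrm{d}t}=f(t,u),\qquad
  \|f(t,u)-f(t,w)\|\le L\|u-w\|\quad\text{for all }u,w\in X\text{ and all }t.
\end{equation}
No regularity of $f$ in $t$ is assumed. We use the following notions:
\begin{itemize}
\item The state space is $X=(\R^d)^J$, where $J$ is a finite set of \emph{cells}. The space $\R^d$ carries an arbitrary inner product $x\cdot y$ with norm $|\cdot|$, and $\langle u,w\rangle=\sum_j\nu_j\,u_j\cdot w_j$, where $\nu_j>0$ and $\sum_j\nu_j=1$. A general ODE system corresponds to a single cell.
\item An \emph{entropy} is a function $\eta\in C^2(\R^d)$ with $\mathbf I\le\eta''\le\kappa\mathbf I$ for some $\kappa\ge1$. The total entropy is $H(u)=\sum_j\nu_j\eta(u_j)$. The \emph{quadratic case} is $\eta(x)=|x|^2/2$, i.e., $H(u)=\|u\|^2/2$.
\item The function $f$ is \emph{semi-dissipative} if $\langle\nabla\eta(u),f(t,u)\rangle\le0$ for all $t$ and $u$. Functions on $\R^d$, like $\nabla\eta$, act on $X$ cell by cell.
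\end{itemize}
Let $\psi$ be the Legendre transform of $\eta$, so that $\nabla\psi=(\nabla\eta)^{-1}$ and $\kappa^{-1}\mathbf I\le\psi''\le\mathbf I$. We call a scheme \emph{explicit} if one step consists of a fixed number of arithmetic operations and of evaluations of $f$, $\nabla\eta$, $\nabla\psi$, and $\psi$. Thus we regard the change between conserved and entropy variables as given. In the quadratic case, it is the identity.

\begin{definition}[Strongly stable]\label{def.stab}
\begin{enumerate}[(a)]
\item A one-step scheme $u^0\mapsto u^1$ with time step $\tau$ is \emph{strongly stable with Courant number $\lambda$} if $H(u^1)\le H(u^0)$ for all semi-dissipative systems \eqref{ODE} with $\tau L\le\lambda$ and all $u^0\in X$.
\item A multivalue scheme $(u_0^-,\ldots,u_p^-)\mapsto(u_0^+,\ldots,u_p^+)$ advances approximations of the solution at $p+1$ different times by a step $h$. It is \emph{strongly stable in the mean with Courant number $\lambda$} if there are fixed weights $\mu_a>0$ such that
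\[
  \sum_{a=0}^p\mu_aH(u_a^+)\le\sum_{a=0}^p\mu_aH(u_a^-)
\]
for all semi-dissipative systems \eqref{ODE} with $hL\le\lambda$ and all inputs $u_a^-\in X$.
\end{enumerate}
\end{definition}

In the quadratic case, part (a) contains the notion of \cite{AAJ23,SunShu19} as its linear autonomous case (complex systems are treated as real ones). Part (b) is then the usual monotonicity of general linear methods \cite{BuBu80}, with a diagonal weight matrix.

We briefly review earlier work on nonlinear problems. Strong stability preserving methods \cite{GST01} need a stable explicit Euler step, which excludes conservative problems. Ranocha \cite{Ran21} found first-order explicit Runge--Kutta methods that are strongly stable in the quadratic case, and showed that many methods of higher order are not. Ranocha and Ketcheson \cite{RaKe20} proved that, for non-autonomous problems, every abscissa with a nonzero weight must be repeated. They also gave second- and third-order examples for autonomous problems, in a setting where the admissible step may depend on $f$ and $u^0$. Entropy stability at any order is available from implicit space--time methods \cite{FSW19,HiMi14}. Relaxation methods \cite{Ket19,RSD20} and their local version \cite{RDP20} rescale an explicit step by one global, solution-dependent factor; it is obtained from scalar equations, which are solvable for small steps under a nondegeneracy condition. Very recently, fully discrete entropy inequalities were obtained for explicit discontinuous Galerkin schemes by limiting or correcting the update \cite{LGJS26,LJZ26,PWX26,Sun26}. These results use the structure of the spatial discretization, for instance a sufficiently dissipative Lax--Friedrichs flux in \cite{Sun26}. In contrast, our stability proof uses nothing about $f$ except its Lipschitz constant and semi-dissipativity.

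\medskip
The results of this paper can be summarized as follows:
\begin{itemize}
\item In the quadratic case, there are explicit general linear methods of every order $p$, with $2p+2$ stages, that are strongly stable in the mean with any Courant number $\lambda<1$; see Theorem \ref{thm.glm}.
\item For every entropy, there are explicit multivalue schemes of every order that are strongly stable in the mean. From them we obtain explicit \emph{one-step} schemes with $H(u^1)\le H(u^0)$. In the quadratic case, these are Runge--Kutta methods; see Theorem \ref{thm.onestep}.
\item For every $p$, the schemes reach the error $\bigO(\Delta t^p)$ with $\bigO(1/\Delta t)$ evaluations of $f$. The constants depend on a one-sided Lipschitz constant, but not on $L$ or the dimension; see Theorem \ref{thm.error} and Corollary \ref{cor}.
\item For systems of conservation laws, the schemes are local and conservative, satisfy a cell entropy inequality, and converge with full order to smooth solutions; see Theorem \ref{thm.cl}.
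\end{itemize}

\section{Main results}\label{sec.main}

All our schemes are built from one operation, which we call a \emph{block step of degree $m\in\N_0$}. Let $\Pi_m$ be the space of polynomials in $t$ of degree at most $m$, with values in $\R^d$ or $X$. We are given weights $\mu_0,\ldots,\mu_m>0$ with sum one, and times $t_0^\pm<\cdots<t_m^\pm$ with $t_a^-<t_a^+$. The step maps approximations $u_a^-\in X$ at the times $t_a^-$ to approximations $u_a^+\in X$ at the times $t_a^+$. For functions $g$ of $t$, we set
\[
  M^\pm[g]=\sum_{a=0}^m\mu_ag(t_a^\pm),\qquad
  I[g]=\sum_{a=0}^m\mu_a\int_{t_a^-}^{t_a^+}g\,\mathrm{d}t,\qquad\text{so that}\quad I[g']=M^+[g]-M^-[g].
\]
Under $M^\pm$, a family of values like $u^\pm$ is read as the function $t_a^\pm\mapsto u_a^\pm$. Let $G$ be the Gaussian quadrature rule for the positive measure $I$, with $2m+1$ nodes unless stated otherwise. Its weights are positive, its nodes lie in $[t_0^-,t_m^+]$, and it is exact up to degree $4m+1$.

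For an $\R^d$-valued $V\in\Pi_m$, we define the quadrature defect $\delta(V)\in\R$ and the polynomial $z(V)$ by
\begin{equation}\label{def.z}
  \delta(V)=M^+[\psi(V)]-M^-[\psi(V)]-G[\nabla\psi(V)\cdot V'],\qquad
  z(V)=\frac{\delta(V)\,V'}{M^-[|V'|^2]},
\end{equation}
with $z(V)=0$ if $V'\equiv0$. Let $\pi_a$ be the Lagrange polynomials for the nodes $t_a^+$. A \emph{sweep} takes an $X$-valued $V\in\Pi_m$ and computes $w_0,\ldots,w_m\in X$ from
\begin{equation}\label{sweep}
  \mu_aw_{a,j}=M^-\big[\pi_au_j^-+\pi_a'z(V_j)\big]
  +G\big[\pi_a'\nabla\psi(V_j)+\pi_af_j(t,\nabla\psi(V))\big],\qquad j\in J.
\end{equation}
It returns the polynomial $S(V)\in\Pi_m$ with $S(V)(t_a^+)=\nabla\eta(w_a)$. The block step starts from the polynomial $V^-\in\Pi_m$ with $V^-(t_a^-)=\nabla\eta(u_a^-)$ and performs exactly two sweeps:
\begin{equation}\label{block}
  V=S(V^-),\qquad V^+=S(V),\qquad u_a^+=\nabla\psi(V^+(t_a^+)).
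\end{equation}
The \emph{stage values} are the arguments of $f$, i.e., the values of $Y^-:=\nabla\psi(V^-)$ and $Y:=\nabla\psi(V)$ at the nodes of $G$. In the quadratic case, $\delta$ and $z$ vanish, because $V\cdot V'$ has degree less than $2m$. Then \eqref{sweep} is a linear combination with scalar coefficients that depend neither on $f$ nor on the inner product.

\begin{remark}[Origin of the construction]
The equation $V=S(V)$ resembles the discontinuous Galerkin method in time in entropy variables \cite{FSW19,HiMi14}, and the correction $z$ is of the type used in \cite{Abg18,Gon96}. Stopping after two sweeps is the idea of the extragradient method \cite{Kor76} and of its Bregman version \cite{Nem04}; for $m=0$, \eqref{block} is the extragradient method. Approximations at several times are also carried by peer methods \cite{WBSP08}. The new point is to replace each endpoint of the time slab by an average over $m+1$ times. The usual jump dissipation then becomes the square of a \emph{norm} on $\Pi_m$. It controls the entire correction $V-V^-$, and therefore compensates the error made by not solving $V=S(V)$.
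\end{remark}

Our first main result concerns the quadratic case, where all constants are explicit.

\begin{theorem}\label{thm.glm}
Consider the quadratic case. Let $p\in\N$, $0<\lambda<1$, and $\sigma=2\sqrt p/(1-\lambda)$. Let $\xi_a$ and $\mu_a$ be the nodes and weights of the $(p+1)$-point Gaussian rule for the standard normal distribution. Then the block step of degree $p$ with
\[
  t_a^-=t+\sigma h\xi_a,\qquad t_a^+=t_a^-+h,
\]
and with $p+1$ nodes in $G$, is an explicit general linear method with $2p+2$ stages. It reproduces polynomial solutions of degree at most $p$ in all stages and outputs. For every inner product, it is strongly stable in the mean with Courant number $\lambda$.
\end{theorem}

The stages form two groups, and the evaluations of $f$ within each group are independent of each other.

Next, we turn to general entropies and to one-step schemes. Fix $p,K\in\N$. Given a time mesh $\theta_0<\theta_1<\cdots$, we call the block step of degree $p$ with
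\begin{equation}\label{stagger}
  \mu_a=\frac1{p+1},\qquad t_a^-=\theta_{k-1+aK},\qquad t_a^+=\theta_{k+aK}
\end{equation}
the \emph{$k$-th staggered step}. Thus, $p+1$ copies of the solution move along the same mesh, $K$ mesh points apart.

For an integer $\ell\ge p$, set $N=K\ell$ and divide $[t,t+\tau]$ by the graded mesh $t=\theta_0<\cdots<\theta_{3N}=t+\tau$ with
\begin{equation}\label{mesh}
  \theta_k-\theta_{k-1}=h_*\,4^{-\max\{N+1-k,\;0,\;k-2N\}/K}.
\end{equation}
This determines $h_*$, and $h_*\le\tau/N$. The one-step scheme $\mathcal S(p,K,\ell)$ has three phases:
\begin{enumerate}[(i)]
\item Make $p+1$ copies of $u^0$. Move copy $a$ along the mesh from $\theta_0$ to $\theta_{aK}$ by block steps of degree zero.
\item Perform the staggered steps $k=1,\ldots,3N-pK$.
\item Move each copy along the rest of the mesh to $\theta_{3N}$ by block steps of degree zero. Let $u^1$ be the arithmetic mean of the copies.
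\end{enumerate}
The low-order steps occur only where the mesh width is exponentially small in $\ell$.

\begin{theorem}\label{thm.onestep}
For every $p\in\N$, there is a constant $C_p$ such that the following holds for all entropies $\eta$, all integers $K\ge C_p\kappa^{3/2}$, and all systems \eqref{ODE}.
\begin{enumerate}[(a)]
\item On a uniform mesh of width $h$, the staggered step is an explicit multivalue scheme with $4p+2$ stages. It is strongly stable in the mean with Courant number $1/K$.
\item The scheme $\mathcal S(p,K,\ell)$ is explicit and has $s\le6(2p+1)K\ell$ stage values $Y_i$. There are numbers $c_i\in[0,1]$ and $b_i\ge0$ with $\sum_ib_i=1$, depending only on $(p,K,\ell)$, such that for $\tau L\le\ell$,
\begin{align}
  u^1&=u^0+\tau\sum_{i=1}^sb_if(t+c_i\tau,Y_i),\label{os.cons}\\
  H(u^1)&\le H(u^0)+\tau\sum_{i=1}^sb_i\big\langle\nabla\eta(Y_i),f(t+c_i\tau,Y_i)\big\rangle.\label{os.ent}
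\end{align}
In particular, the scheme is strongly stable with Courant number $\ell$.
\item In the quadratic case, $\mathcal S(p,K,\ell)$ is an explicit Runge--Kutta method,
\[
  Y_i=u^0+\tau\sum_{k<i}a_{ik}f(t+c_k\tau,Y_k),
\]
whose coefficients depend only on $(p,K,\ell)$. It is strongly stable for every inner product.
\end{enumerate}
\end{theorem}

In (c), we do not impose the row sum convention $c_i=\sum_ka_{ik}$. This makes no difference for autonomous systems.

Our third main result is an error estimate. We compare the numerical solution with a function $u:[0,T]\to X$ under the following hypotheses, where $B,\omega,\varepsilon\ge0$ and $0<\varrho\le\infty$:
\begin{enumerate}
\item[(H1)] $\eta\in C^{2p+2}$ and $u\in C^{p+1}$. The derivatives of $\eta$ of orders $2,\ldots,2p+2$ and the derivatives of each $u_j$ of orders $1,\ldots,p+1$ are bounded in norm by $B$.
\item[(H2)] For all $t\in[0,T]$, we have $\|f(t,u(t))-u'(t)\|\le\varepsilon$, and
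\[
  \big\langle\nabla\eta(y)-\nabla\eta(u(t)),f(t,y)-f(t,u(t))\big\rangle\le\omega\|y-u(t)\|^2
  \quad\text{if }\|y-u(t)\|\le\varrho.
\]
\end{enumerate}
Every solution of \eqref{ODE} satisfies (H2) with $\varepsilon=0$, $\varrho=\infty$, and $\omega=\kappa L$. Often $\omega$ is much smaller. For instance, $\omega=0$ for linear, non-autonomous, semi-dissipative systems in the quadratic case.

\begin{theorem}\label{thm.error}
Let \eqref{ODE}, {\rm(H1)}, and {\rm(H2)} hold, and let $K$ be as in Theorem \ref{thm.onestep}. There is a constant $C$, depending only on $p$, $\kappa$, $B$, $\omega$, $T$, and $K$ (or $\lambda$), with the following properties.
\begin{enumerate}[(a)]
\item Let $u^n$ be computed by $\mathcal S(p,K,\ell)$ with $\tau L\le\ell$, and set
\[
  \mathcal E=\|u^0-u(0)\|+(\tau/\ell)^p+2^{-\ell}+\varepsilon.
\]
If $C\mathcal E\le\varrho$, then $\|u^n-u(n\tau)\|\le C\mathcal E$ for $n\tau\le T$.
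\item Consider the method of Theorem \ref{thm.glm} with $hL\le\lambda$, or that of Theorem \ref{thm.onestep}(a) with $hL\le1/K$. Set $\mathcal E=e_0+h^p+\varepsilon$, where $e_0$ is the largest error of the starting values. If $C\mathcal E\le\varrho$, then $\|u_a^+-u(t_a^+)\|\le C\mathcal E$ for all $a$, as long as all times of the block steps lie in $[0,T]$.
\end{enumerate}
In both cases, the errors of the stage values obey the same bound.
\end{theorem}

Thus the multivalue schemes have order $p$. For the one-step schemes, Theorems \ref{thm.onestep} and \ref{thm.error} immediately give the following statement.

\begin{corollary}\label{cor}
Let $f$ be semi-dissipative, let $u$ satisfy {\rm(H1)} and {\rm(H2)} with $\varepsilon=0$ and $\varrho=\infty$, and let $u^0=u(0)$. Given $\Delta t\le\min\{1/2,1/L\}$, choose an integer $\ell\ge p\log_2(1/\Delta t)$ and set $\tau=\ell\Delta t$. Then $\mathcal S(p,K,\ell)$ satisfies
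\[
  H(u^{n+1})\le H(u^n),\qquad \max_{n\tau\le T}\|u^n-u(n\tau)\|\le C\Delta t^p,
\]
and it uses at most $6(2p+1)K/\Delta t$ evaluations of $f$ per unit time.
\end{corollary}

\begin{remark}
Up to a constant factor, this is the cost of an ordinary explicit method of order $p$ with step $\Delta t$. We stress that the rate is attained by letting $\ell$ grow logarithmically: for fixed $\ell$, we do not claim that $\mathcal S(p,K,\ell)$ satisfies the classical conditions of order $p$. Moreover, the constant $C_p$ from our proof is large, and we have not tried to optimize it. Table \ref{table} compares the three schemes.
\end{remark}

\begin{table}[ht]
\centering\small
\begin{tabular}{llllll}
Theorem & Entropy & Nonincreasing & Stages & Restriction & Error\\[1mm]
\hline\\[-3mm]
\ref{thm.glm} & quadratic & mean of $H$ & $2p+2$ & $hL\le\lambda<1$ & $h^p$\\
\ref{thm.onestep}(a) & general & mean of $H$ & $4p+2$ & $hL\le1/K$ & $h^p$\\
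\ref{thm.onestep}(b) & general & $H$ & $\le6(2p+1)K\ell$ & $\tau L\le\ell$ & $(\tau/\ell)^p+2^{-\ell}$\\
\hline
\end{tabular}
\caption{Explicit schemes for nonlinear semi-dissipative systems; $p\in\N$ is arbitrary.}
\label{table}
\end{table}

Our last result concerns systems of conservation laws $\partial_tU+\partial_xF(U)=0$ on $\R/\Z$ with entropy $\eta$ and entropy flux $q$. Let $J$ index the periodic grid $x_j=j\dx$, let $\nu_j=\dx$, and let
\begin{equation}\label{semi}
  f_j(u)=-\frac{F_{j+1/2}(u)-F_{j-1/2}(u)}{\dx},\qquad F_{j+1/2}(u)=\widehat F(u_{j-r+1},\ldots,u_{j+r}),
\end{equation}
with a Lipschitz continuous numerical flux $\widehat F$. Then there is a constant $\Lambda>0$, independent of $\dx$, such that
\begin{equation}\label{loclip}
  |f_j(u)-f_j(w)|^2\le\frac{\Lambda^2}{\dx^2}\,\frac1{2r+1}\sum_{|i|\le r}|u_{j+i}-w_{j+i}|^2.
\end{equation}
In particular, \eqref{ODE} holds with $L=\Lambda/\dx$. We assume that \eqref{semi} is entropy stable on an open set $\Omega\subset\R^d$ of states:
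\begin{equation}\label{semi.ent}
  \nabla\eta(u_j)\cdot f_j(u)\le-\frac{q_{j+1/2}(u)-q_{j-1/2}(u)}{\dx}\qquad\text{for }u\in\Omega^J.
\end{equation}
Here $q_{j+1/2}(u)=\widehat q(u_{j-r+1},\ldots,u_{j+r})$, and $\widehat F$, $\widehat q$ are consistent with $F$, $q$ on $\Omega$. Equality in \eqref{semi.ent} is allowed, as for the high-order entropy conservative fluxes of \cite{LMR02}.

\begin{theorem}\label{thm.cl}
Apply $\mathcal S(p,K,\ell)$, with $K$ as in Theorem \ref{thm.onestep} and $\tau\le\ell\dx/\Lambda$, to \eqref{semi}.
\begin{enumerate}[(a)]
\item There are consistent fluxes $\overline F_{j+1/2}$ and $\overline q_{j+1/2}$, depending on $\bigO(\ell)$ neighboring values of $u^0$, such that
\[
  u_j^1=u_j^0-\frac\tau\dx\big(\overline F_{j+1/2}-\overline F_{j-1/2}\big),\qquad
  \eta(u_j^1)\le\eta(u_j^0)-\frac\tau\dx\big(\overline q_{j+1/2}-\overline q_{j-1/2}\big)
\]
for all $j$, provided that the stage values lie in $\Omega^J$.
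\item Let $p\ge2$ and $\widehat F\in C^3$, and let $\eta$ be as in {\rm(H1)}. Let $U\in C^{p+1}([0,T]\times\R/\Z;\Omega)$ be a solution whose grid values $u_j(t)=U(t,x_j)$ satisfy $\|f(u)-u'\|=\bigO(\dx^p)$ uniformly in $t$. Let $u^0=u(0)$ and $\ell\ge p\log_2(1/\dx)$. Then, for small $\dx$, all stage values lie in $\Omega^J$, and
\[
  \max_{n\tau\le T}\|u^n-u(n\tau)\|=\bigO(\dx^p).
\]
\end{enumerate}
For the scheme of Theorem \ref{thm.onestep}(a) with $h\le\dx/(K\Lambda)$, statement (a) holds for the means of $u_j$ and $\eta(u_j)$ over the block, with a stencil of fixed width. Statement (b) holds for this scheme if the starting errors are $\bigO(\dx^p)$.
\end{theorem}

\begin{remark}
For systems like the Euler equations, the global bounds on $\eta$ and $\widehat F$ can be arranged by a modification outside a compact convex set $\overline\Omega$ of admissible states. Multiply both functions by a cut-off that equals one near these states, add to $\eta$ a large multiple of $\sum_kg_k(|x-y_k|^2)$, and normalize. Here, the finitely many balls $|x-y_k|\le R_k$ contain $\overline\Omega$ and intersect in a small neighborhood of it. The functions $g_k$ are smooth and convex, vanish exactly on $(-\infty,R_k^2]$, and are affine for large arguments. For nonsmooth solutions, we do not prove that the stage values stay in $\Omega^J$; preservation of positivity is a separate problem.
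\end{remark}

The rest of the paper contains the proofs. Theorem \ref{thm.glm} is shown in Section \ref{sec.glm}, together with the entropy balance on which all results rest. Sections \ref{sec.onestep}, \ref{sec.error}, and \ref{sec.cl} are devoted to Theorems \ref{thm.onestep}, \ref{thm.error}, and \ref{thm.cl}, respectively.

\section{Proof of Theorem \ref{thm.glm}}\label{sec.glm}

The proof compares the two corrections made by the two sweeps. We first derive the entropy balance for a general entropy.

\medskip\noindent\textbf{Preparations.}
For $\R^d$-valued $V,\varphi\in\Pi_m$, we define the norms $|\varphi|_\pm=M^\pm[|\varphi|^2]^{1/2}$ and the form
\[
  Q(V;\varphi)=G[\nabla\psi(V)\cdot\varphi']+M^-[z(V)\cdot\varphi'].
\]
The correction \eqref{def.z} is chosen such that
\begin{equation}\label{chain}
  Q(V;V)=M^+[\psi(V)]-M^-[\psi(V)].
\end{equation}
Taking the inner product of \eqref{sweep} with $\varphi(t_a^+)$ and summing over $a$, we obtain the weak form of a sweep:
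\begin{equation}\label{weak}
  M^+[w_j\cdot\varphi]=M^-[u_j^-\cdot\varphi]+Q(V_j;\varphi)+G\big[f_j(t,\nabla\psi(V))\cdot\varphi\big]
  \qquad\text{for all }\varphi\in\Pi_m.
\end{equation}
Furthermore, we set $D(x,v)=\eta(x)+\psi(v)-x\cdot v$ for $x,v\in\R^d$. As a function of $v$, this expression has the Hessian $\psi''$ and attains its minimum zero at $v=\nabla\eta(x)$. Hence
\begin{equation}\label{gap}
  \frac1{2\kappa}|v-\nabla\eta(x)|^2\le D(x,v)\le\frac12|v-\nabla\eta(x)|^2.
\end{equation}

\begin{lemma}\label{lem.balance}
Every block step \eqref{block} satisfies, in every cell $j$,
\begin{align}
  M^+[u_j^+]-M^-[u_j^-]&=G[f_j(t,Y)],\label{bal.cons}\\
  M^+[\eta(u_j^+)]-M^-[\eta(u_j^-)]&\le G[\nabla\eta(Y_j)\cdot f_j(t,Y)]
  +\frac12|V_j^+-V_j|_+^2-\frac1{2\kappa}|V_j-V_j^-|_-^2.\label{bal.ent}
\end{align}
\end{lemma}

\begin{proof}
In the second sweep, we have $w_a=u_a^+$. Constant test functions in \eqref{weak} give \eqref{bal.cons}. The choice $\varphi=V_j=\nabla\eta(Y_j)$ and \eqref{chain} give
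\[
  M^+[u_j^+\cdot V_j-\psi(V_j)]=M^-[u_j^-\cdot V_j-\psi(V_j)]+G[\nabla\eta(Y_j)\cdot f_j(t,Y)].
\]
We insert $u_j^\pm\cdot V_j-\psi(V_j)=\eta(u_j^\pm)-D(u_j^\pm,V_j)$. Since $\nabla\eta(u_j^\pm)=V_j^\pm$ at the times $t_a^\pm$, inequality \eqref{bal.ent} follows from \eqref{gap}.
\end{proof}

Consequently, whenever
\begin{equation}\label{crit}
  \kappa\sum_j\nu_j|V_j^+-V_j|_+^2\le\sum_j\nu_j|V_j-V_j^-|_-^2,
\end{equation}
we have
\begin{equation}\label{block.ent}
  M^+[H(u^+)]\le M^-[H(u^-)]+G\big[\langle\nabla\eta(Y),f(t,Y)\rangle\big].
\end{equation}
For semi-dissipative $f$, the last term is nonpositive, because $G$ has positive weights.

\medskip\noindent\textbf{Proof of the theorem.}
The rule $G$ is now exact up to degree $2p+1$. Thus $z=0$, and \eqref{block} is an explicit general linear method with $p+1$ evaluations of $f$ per sweep. Suppose that $u\in\Pi_p$ solves \eqref{ODE} and $u_a^-=u(t_a^-)$. Then $V^-=u$, and $G[(u_j\cdot\varphi)']=M^+[u_j\cdot\varphi]-M^-[u_j\cdot\varphi]$ for $\varphi\in\Pi_p$. By \eqref{weak}, $S(u)=u$, so all stages and outputs are exact.

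It remains to verify \eqref{crit} with $\kappa=1$. For $X$-valued $\varphi\in\Pi_p$, let $\|\varphi\|_\pm^2=M^\pm[\|\varphi\|^2]$. These are $L^2$ norms with respect to normal distributions with standard deviation $\sigma h$. The orthonormal Hermite polynomials satisfy $e_k'=\sqrt k\,e_{k-1}$. Therefore
\[
  h\|\varphi'\|_\pm\le\gamma\|\varphi\|_\pm,\qquad\text{where}\quad\gamma:=\frac{\sqrt p}\sigma=\frac{1-\lambda}2.
\]
Taylor's formula gives $\|\varphi(\cdot+\theta h)\|_\pm\le e^{\gamma|\theta|}\|\varphi\|_\pm$. For both signs, we conclude that
\[
  G[\|\varphi\|^2]=I[\|\varphi\|^2]=h\int_0^1\|\varphi(\cdot\mp\theta h)\|_\pm^2\,\mathrm{d}\theta\le h\beta\|\varphi\|_\pm^2,
  \qquad\beta:=\frac{e^{2\gamma}-1}{2\gamma}.
\]
Now let $W,\widetilde W\in\Pi_p$ and $\varphi=S(W)-S(\widetilde W)$. We subtract the weak forms of the two sweeps. Both evaluate $f$ at the same times, so \eqref{ODE} and the Cauchy--Schwarz inequality yield
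\begin{align*}
  \|\varphi\|_+^2&=G\big[\langle W-\widetilde W,\varphi'\rangle+\langle f(t,W)-f(t,\widetilde W),\varphi\rangle\big]\\
  &\le\beta(\gamma+hL)\,\|W-\widetilde W\|_-\|\varphi\|_+.
\end{align*}
Since $1/\beta=\gamma\coth\gamma-\gamma\ge1-\gamma=\gamma+\lambda$, we obtain for $hL\le\lambda$ that
\begin{equation}\label{contr.quad}
  \|S(W)-S(\widetilde W)\|_+\le\|W-\widetilde W\|_-.
\end{equation}
With $W=V$ and $\widetilde W=V^-$, this is \eqref{crit}. Hence \eqref{block.ent} holds, which proves Theorem \ref{thm.glm}.\hfill$\Box$

\begin{example}
Let $p=1$ and $\lambda=1/2$, so that the input times are $t\pm4h$. Write $V^-(t+\theta h)=\bar u+\theta\dot u$. The nodes of $G$ are $t+\theta_\pm h$ with $\theta_\pm=\frac12\pm\sqrt{193/12}$. With $k_\pm=hf(t+\theta_\pm h,W(t+\theta_\pm h))$, a sweep is given by $S(W)(t+\theta h)=\bar w+(\theta-1)\dot w$, where
\[
  \bar w=\bar u+\frac{k_++k_-}2,\qquad
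  \dot w=\dot u+\frac1{16}\Big(W(t+\tfrac h2)-\bar u+\frac{(\theta_+-1)k_++(\theta_--1)k_-}2\Big).
\]
After the second sweep, $\|\bar w\|^2+16\|\dot w\|^2\le\|\bar u\|^2+16\|\dot u\|^2$ for every semi-dissipative $f$ with $hL\le1/2$.
\end{example}

\section{Proof of Theorem \ref{thm.onestep}}\label{sec.onestep}

We show that, for large $K$, the sweep is so strongly contractive that \eqref{crit} holds.

\medskip\noindent\textbf{Preparations.}
In this section, $C$, $C_0$, and $C_1$ denote constants depending only on $p$. Consider the $k$-th staggered step on a uniform mesh or on the mesh \eqref{mesh}, and let $h=\theta_k-\theta_{k-1}$. The ratio of two consecutive mesh widths lies between $4^{-1/K}$ and $4^{1/K}$. So all widths in the \emph{window} $[t_0^-,t_p^+]$ lie between $4^{-p}h$ and $4^ph$. Hence the window has length at most $CKh$, and $t_{a+1}^\pm-t_a^\pm\ge Kh/C$. We denote the maximum norm on the window by $|\cdot|_\infty$. By the Lagrange interpolation formula,
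\begin{equation}\label{inverse}
  |\varphi|_\infty\le C|\varphi|_\pm,\qquad|\varphi'|_\infty\le\frac C{Kh}|\varphi|_\infty\qquad\text{for }\varphi\in\Pi_m;
  \qquad\text{moreover,}\quad I[1]=G[1]\le Ch.
\end{equation}
Here $m=p$. For a step of degree $m=0$ and length $h$, these bounds are trivial, and $Q=0$. The next two lemmas cover both kinds of steps.

\begin{lemma}\label{lem.Q}
For all $\R^d$-valued $W,\widetilde W,\varphi\in\Pi_m$ and $g\in\Pi_{2m}$,
\begin{gather}
  |\delta(W)|\le Ch|W'|_\infty|\nabla\psi(W)-g|_\infty,\qquad
  |z(W)|_\infty\le Ch|\nabla\psi(W)-g|_\infty,\label{z.bound}\\
  |Q(W;\varphi)-Q(\widetilde W;\varphi)|\le CK^{-1}|W-\widetilde W|_\infty|\varphi|_\infty.\label{Q.lip}
\end{gather}
\end{lemma}

\begin{proof}
We have $M^+[\psi(W)]-M^-[\psi(W)]=I[\nabla\psi(W)\cdot W']$, and $G$ is exact for $g\cdot W'$. Hence
\begin{equation}\label{defect}
  \delta(W)=(I-G)\big[(\nabla\psi(W)-g)\cdot W'\big].
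\end{equation}
Together with \eqref{inverse}, applied to $W'$, this gives \eqref{z.bound}.

Now fix $W$ and take the constant $g=\nabla\psi(W(t_0^-))$. Since $\psi''\le\mathbf I$, we have $|\nabla\psi(W)-g|_\infty\le CKh|W'|_\infty$. Thus
\begin{equation}\label{z.small}
  |\delta(W)|\le CKh^2|W'|_\infty^2,\qquad|z(W)|_\infty\le CKh^2|W'|_\infty.
\end{equation}
Differentiating \eqref{defect} in a direction $Z\in\Pi_m$, with $g$ held fixed, we find
\[
  |\mathrm{d}\delta(W)Z|=\big|(I-G)\big[\psi''(W)Z\cdot W'+(\nabla\psi(W)-g)\cdot Z'\big]\big|\le Ch|W'|_\infty|Z|_\infty.
\]
If $W'\not\equiv0$, the quotient rule, \eqref{inverse}, and \eqref{z.small} therefore give
\[
  |\mathrm{d}z(W)Z|_\infty\le C\,\frac{|\mathrm{d}\delta(W)Z|}{|W'|_\infty}+C\,\frac{|\delta(W)|\,|Z'|_\infty}{|W'|_\infty^2}\le Ch|Z|_\infty.
\]
By \eqref{z.small}, $z$ is continuous at the constant polynomials, where it vanishes. A segment in $\Pi_m$ either consists of constant polynomials or contains at most one of them. Integrating along the segment from $W$ to $\widetilde W$, we obtain $|z(W)-z(\widetilde W)|_\infty\le Ch|W-\widetilde W|_\infty$. Since $\nabla\psi$ has Lipschitz constant one, the left-hand side of \eqref{Q.lip} is at most $Ch|W-\widetilde W|_\infty|\varphi'|_\infty$. Now \eqref{Q.lip} follows from \eqref{inverse}.
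\end{proof}

\begin{lemma}\label{lem.S}
For all $X$-valued $W,\widetilde W\in\Pi_m$ and every cell $j$,
\[
  |S(W)_j-S(\widetilde W)_j|_+^2\le C_0\kappa^2\Big(K^{-2}|W_j-\widetilde W_j|_-^2
  +hG\big[|f_j(t,\nabla\psi(W))-f_j(t,\nabla\psi(\widetilde W))|^2\big]\Big).
\]
\end{lemma}

\begin{proof}
Let $w_a$ and $\widetilde w_a$ be the values computed in the two sweeps, and let $\varphi\in\Pi_m$ interpolate $w_{a,j}-\widetilde w_{a,j}$ at the times $t_a^+$. Denote the difference of the values of $f_j$ by $\Delta f_j$. Subtracting the weak forms \eqref{weak} and using \eqref{Q.lip} and \eqref{inverse}, we obtain
\begin{align*}
  |\varphi|_+^2&=Q(W_j;\varphi)-Q(\widetilde W_j;\varphi)+G[\Delta f_j\cdot\varphi]\\
  &\le C\Big(K^{-1}|W_j-\widetilde W_j|_-+\big(hG[|\Delta f_j|^2]\big)^{1/2}\Big)|\varphi|_+.
\end{align*}
The claim follows, because $\eta''\le\kappa\mathbf I$ implies $|S(W)_j-S(\widetilde W)_j|_+\le\kappa|\varphi|_+$.
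\end{proof}

\noindent\textbf{Proof of statement (a).}
By \eqref{inverse}, there is a constant $C_1\ge1$ such that
\begin{equation}\label{G.bound}
  hG\big[|\nabla\psi(W_j)-\nabla\psi(\widetilde W_j)|^2\big]\le C_1h^2|W_j-\widetilde W_j|_-^2.
\end{equation}
Let $hL\le1/K$. We sum the estimate of Lemma \ref{lem.S} over the cells and use \eqref{ODE} and \eqref{G.bound}:
\begin{equation}\label{contr}
  \sum_j\nu_j|S(W)_j-S(\widetilde W)_j|_+^2\le\frac{2C_0C_1\kappa^2}{K^2}\sum_j\nu_j|W_j-\widetilde W_j|_-^2.
\end{equation}
We set $C_p=(2C_0C_1)^{1/2}$. For $K\ge C_p\kappa^{3/2}$, the choice $W=V$, $\widetilde W=V^-$ gives \eqref{crit}, and hence \eqref{block.ent}. This holds for all the steps considered in this section, and it proves (a).

\medskip\noindent\textbf{Proof of statement (b).}
Phase (ii) has $3N-pK$ steps with $2(2p+1)$ stages each. In phases (i) and (iii) together, each copy makes $pK$ steps with two stages each. Thus
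\[
  s=2(2p+1)(3N-pK)+2(p+1)pK\le6(2p+1)K\ell.
\]
If $\tau L\le\ell$, every step satisfies $hL\le h_*L\le1/K$. So \eqref{bal.cons} and \eqref{block.ent} hold in every step.

We follow the arithmetic mean of the $p+1$ copies and the arithmetic mean of their entropies. Initially, these are $u^0$ and $H(u^0)$. In a staggered step, they change according to \eqref{bal.cons} and \eqref{block.ent}. In a step of degree zero, only one copy moves, and the same relations hold with $G$ replaced by $G/(p+1)$. At the end, the mean of the copies is $u^1$, and the mean of their entropies is at least $H(u^1)$ by convexity. Summation over all steps gives \eqref{os.cons} and \eqref{os.ent}. For a stage in a second sweep, $\tau b_i$ is the corresponding weight of $G$ or $G/(p+1)$. For a stage in a first sweep, $b_i=0$. Since $G[1]=I[1]$ and each copy advances by the total time $\tau$, we have $\sum_ib_i=1$. Finally, the construction is invariant under affine changes of time, so $b_i$ and $c_i$ depend only on $(p,K,\ell)$.

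\medskip\noindent\textbf{Proof of statement (c).}
In the quadratic case, every operation other than an evaluation of $f$ is a linear combination with scalar coefficients. By induction, each stage value is a combination of $u^0$ and of earlier values $\tau f(t+c_k\tau,Y_k)$, with coefficients depending only on $(p,K,\ell)$. For $f=0$, the weak form \eqref{weak} shows that a sweep reproduces a constant state. Hence the coefficient of $u^0$ equals one. This finishes the proof of Theorem \ref{thm.onestep}.\hfill$\Box$

\section{Proof of Theorem \ref{thm.error}}\label{sec.error}

The proof is a discrete version of the relative entropy method \cite{Daf79}. In this section, constants may depend on all the quantities listed in the theorem.

\medskip\noindent\textbf{Preparations.}
Consider one block step of degree $m\in\{0,p\}$ of any of the three schemes, with window $[t_0^-,t_m^+]\subset[0,T]$. The window has length $\bigO(h)$, and $hL\le1$. We have $|\varphi|_\infty+h|\varphi'|_\infty\le C|\varphi|_\pm$ on $\Pi_m$, by \eqref{inverse} or, for the method of Theorem \ref{thm.glm}, by scaling. The bounds \eqref{z.bound} hold (trivially for that method), and so does \eqref{block.ent}. For $X$-valued functions on the window, we set $\tn{g}^2=\sum_j\nu_j|g_j|_\infty^2$. By \eqref{contr.quad} or \eqref{contr},
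\begin{equation}\label{S.lip}
  \tn{S(W)-S(\widetilde W)}\le C\tn{W-\widetilde W}.
\end{equation}

Hypothesis (H1) and $\eta''\ge\mathbf I$ imply that the derivatives of $\psi$ of orders $2,\ldots,2p+2$ are bounded. Let $v=\nabla\eta(u)$, and let $P$ and $\widetilde u$ be the Taylor polynomials of degree $m$ of $v$ and $u$ at $t_0^-$. In each cell, all derivatives of $P_j$ of positive order are bounded on the window, and
\begin{equation}\label{taylor}
  |P_j-v_j|_\infty+|\widetilde u_j-u_j|_\infty+h|P_j'-v_j'|_\infty+h|\widetilde u_j'-u_j'|_\infty\le Ch^{m+1}.
\end{equation}
We measure the error by the relative entropies
\[
  R^\pm=\sum_j\nu_jM^\pm[D(u_j^\pm,v_j)].
\]
By \eqref{gap}, $R^\pm$ is bounded from above and below by constant multiples of $\sum_a\|u_a^\pm-u(t_a^\pm)\|^2$.

\medskip\noindent\emph{Step 1. Errors of the stages.}
Let $w_a$ be the values computed by the sweep $S(P)$. Since $G$ is exact for $(\pi_a\widetilde u)'$, we have
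\[
  \mu_a\widetilde u(t_a^+)=M^-[\pi_a\widetilde u]+G[\pi_a'\widetilde u+\pi_a\widetilde u'].
\]
We subtract this identity from \eqref{sweep}:
\begin{align*}
  \mu_a\big(w_a-\widetilde u(t_a^+)\big)&=M^-\big[\pi_a(u^--\widetilde u)+\pi_a'z(P)\big]\\
  &\quad+G\big[\pi_a'(\nabla\psi(P)-\widetilde u)+\pi_a\big(f(t,\nabla\psi(P))-\widetilde u'\big)\big].
\end{align*}
By \eqref{taylor}, $|\nabla\psi(P_j)-\widetilde u_j|_\infty\le Ch^{m+1}$. Then \eqref{z.bound} with $g=\widetilde u_j$ gives $|z(P_j)|_\infty\le Ch^{m+2}$. Moreover,
\[
  \|f(t,\nabla\psi(P))-\widetilde u'\|\le CLh^{m+1}+\varepsilon+Ch^m\le Ch^m+\varepsilon.
\]
Since $|\pi_a|+h|\pi_a'|\le C$ and $G[1]\le Ch$, it follows that
\[
  \tn{S(P)-P}\le C\alpha,\qquad\text{where}\quad\alpha:=(R^-)^{1/2}+h^{m+1}+h\varepsilon.
\]
Also $\tn{V^--P}\le C\alpha$, by the definition of $V^-$. Applying \eqref{S.lip} twice, we obtain the same bound for $V-P$ and $V^+-P$. Therefore
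\begin{equation}\label{stage}
  \tn{V-P}+\tn{Y^--u}+\tn{Y-u}+(R^+)^{1/2}\le C\alpha.
\end{equation}
The one-sided condition in (H2) has not been used so far.

\medskip\noindent\emph{Step 2. Growth of the relative entropy.}
We claim that $\tn{Y-u}\le\varrho$ implies
\begin{equation}\label{recursion}
  R^+\le R^-+Ch\Gamma,\qquad\text{where}\quad\Gamma:=R^-+h^{2m}+\varepsilon^2.
\end{equation}
Note that $\alpha^2\le C\Gamma$. Define $\widehat R^\pm$ like $R^\pm$, but with $P$ in place of $v$. The gradient of $D(x,\cdot)$ is $\nabla\psi(\cdot)-x$. Thus \eqref{taylor} and \eqref{stage} give
\[
  |\widehat R^\pm-R^\pm|\le Ch^{m+1}\big((R^\pm)^{1/2}+h^{m+1}\big)\le Ch\Gamma,
\]
and it suffices to estimate $\widehat R^+-\widehat R^-$.

Let $E=V-P$. We take $\varphi=P_j$ in the weak form \eqref{weak} of the second sweep, sum over the cells, and subtract the result from \eqref{block.ent}. With the definition of $\delta(P_j)$, this yields
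\begin{align}
  \widehat R^+-\widehat R^-&\le G[\langle f(t,Y),E\rangle]\nonumber\\
  &\quad+\sum_j\nu_j\Big(G\big[(\nabla\psi(P_j)-\nabla\psi(V_j))\cdot P_j'\big]+\delta(P_j)-M^-[z(V_j)\cdot P_j']\Big).\label{rel}
\end{align}
We estimate the three terms in the sum. First, $u_j'=\psi''(v_j)v_j'=\psi''(P_j)P_j'+\bigO(h^m)$ by \eqref{taylor}. Since $\psi''$ is symmetric,
\[
  (\nabla\psi(P_j)-\nabla\psi(V_j))\cdot P_j'=-u_j'\cdot E_j+\bigO\big(h^m|E_j|+|E_j|^2\big).
\]
Next, let $g_1$ be the Taylor polynomial in $t$ of degree $2m$ of $\nabla\psi(P_j)$, and let $g_2$ be that of degree $m$ of $\psi''(P_j)$. Then $g_1+g_2E_j\in\Pi_{2m}$, and
\begin{gather*}
  |\nabla\psi(P_j)-g_1|_\infty\le Ch^{2m+1},\\
  |\nabla\psi(V_j)-g_1-g_2E_j|_\infty\le C\big(h^{2m+1}+h^{m+1}|E_j|_\infty+|E_j|_\infty^2\big).
\end{gather*}
By \eqref{z.bound}, we conclude that $|\delta(P_j)|+|z(V_j)|_\infty\le Ch(h^{2m}+|E_j|_\infty^2)$. We insert these estimates and \eqref{stage} into \eqref{rel}:
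\[
  \widehat R^+-\widehat R^-\le G[\langle f(t,Y)-u',E\rangle]+Ch\Gamma.
\]
Finally, we split $E=(\nabla\eta(Y)-\nabla\eta(u))+(v-P)$. Hypothesis (H2) and $hL\le1$ give
\begin{align*}
  \langle f(t,Y)-u',\nabla\eta(Y)-\nabla\eta(u)\rangle&\le\omega\|Y-u\|^2+\kappa\varepsilon\|Y-u\|\le C\Gamma,\\
  \langle f(t,Y)-u',v-P\rangle&\le C\big(L\|Y-u\|+\varepsilon\big)h^{m+1}\le C\Gamma.
\end{align*}
Since $G$ has positive weights and $G[1]\le Ch$, this proves \eqref{recursion}.

\medskip\noindent\emph{Step 3. Summation.}
We begin with (b), where $m=p$, and argue by induction over the steps. If \eqref{recursion} holds in all previous steps, the discrete Gronwall inequality gives $R^-\le C_2\mathcal E^2$ in the current step. Then \eqref{stage} bounds the errors of its stages and outputs, including $\tn{Y-u}$, by $C_3\mathcal E$. The constants $C_2$ and $C_3$ depend neither on the step nor on $\varrho$. So if $C_3\mathcal E\le\varrho$, then \eqref{recursion} holds in the current step as well. This proves (b).

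For (a), let $\mathcal R$ be the arithmetic mean of the relative entropies of the $p+1$ copies, each taken with respect to $u$ at the current time of that copy. Making copies does not change $\mathcal R$. The final averaging does not increase it, because all copies are then at the same time and $D(\cdot,v)$ is convex. In each step of degree $m$, estimate \eqref{recursion} shows that $\mathcal R$ grows by at most $Ch(\mathcal R+h^{2m}+\varepsilon^2)$.

The sum of $h$ over all steps up to time $T$ is at most $(p+1)T$. The steps of degree $p$ have $h\le\tau/\ell$. The steps of degree zero use only the first and the last $pK$ intervals of \eqref{mesh}, so they have $h\le4^{p-\ell}h_*\le C4^{-\ell}\tau$. There are $p(p+1)K$ of them per time step, and hence their total length up to time $T$ is at most $C4^{-\ell}$. The Gronwall inequality now gives
\[
  \mathcal R\le C\big(\|u^0-u(0)\|^2+(\tau/\ell)^{2p}+4^{-\ell}+\varepsilon^2\big)\le C\mathcal E^2.
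\]
Both kinds of steps satisfy $h^{m+1}\le C\mathcal E$ and $R^-\le(p+1)\mathcal R$. Therefore \eqref{stage} bounds the stage errors by $C\mathcal E$, and the induction closes as in (b). This finishes the proof of Theorem \ref{thm.error}.\hfill$\Box$

\section{Proof of Theorem \ref{thm.cl}}\label{sec.cl}

\noindent\textbf{Proof of statement (a).}
Consider one block step, and set
\[
  d_j=\frac1{2\kappa}|V_j-V_j^-|_-^2,\qquad\bar d_j=\frac1{2r+1}\sum_{|i|\le r}d_{j+i}.
\]
We have $h\Lambda/\dx\le1/K$ and $K^2\ge2C_0C_1\kappa^3$. Hence Lemma \ref{lem.S}, \eqref{loclip}, and \eqref{G.bound} give
\[
  \frac12|V_j^+-V_j|_+^2\le\frac{C_0C_1\kappa^3}{K^2}(d_j+\bar d_j)\le\frac12(d_j+\bar d_j).
\]
The sum of the last two terms in \eqref{bal.ent} is therefore at most
\[
  \frac12(\bar d_j-d_j)=\zeta_{j+1/2}-\zeta_{j-1/2},\qquad
  \zeta_{j+1/2}:=\sum_{i=1}^r\frac{r+1-i}{2(2r+1)}\,(d_{j+i}-d_{j+1-i}).
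\]
Using \eqref{semi.ent} at the nodes of $G$, we obtain
\[
  M^+[\eta(u_j^+)]-M^-[\eta(u_j^-)]\le-\frac{\Phi_{j+1/2}-\Phi_{j-1/2}}{\dx},\qquad
  \Phi_{j+1/2}:=G[q_{j+1/2}(Y)]-\dx\,\zeta_{j+1/2}.
\]
Similarly, \eqref{bal.cons} is in conservation form with the flux $G[F_{j+1/2}(Y)]$. This is the assertion for the multivalue scheme.

For $\mathcal S(p,K,\ell)$, we sum these relations over all steps, as in the proof of Theorem \ref{thm.onestep}(b), and use the convexity of $\eta$ in each cell for the final averaging. Dividing the accumulated fluxes by $\tau$ defines $\overline F_{j+1/2}$ and $\overline q_{j+1/2}$. Each sweep extends the domain of dependence by $r$ cells on either side, and there are $\bigO(\ell)$ sweeps. For a constant state $c\in\Omega$, all stage values equal $c$ and all $d_j$ vanish. Since $\sum_ib_i=1$, the fluxes then equal $F(c)$ and $q(c)$. So they are consistent.

\medskip\noindent\textbf{Proof of statement (b).}
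We verify (H2) with $\varrho=\dx^{3/2}$ and with $\omega$ independent of $\dx$. The argument is a linearization in the spirit of Strang \cite{Str64}, followed by a discrete sharp G\aa rding inequality due to Lax and Nirenberg \cite{LaNi66}. We include the usual wave packet proof of the latter.

Fix $t$, and let $\|e\|\le\varrho$. Then $|e_j|\le\dx$ for all $j$. Let $A_i(c)$ be the derivative of $\dx\,f_j$ with respect to $u_{j+i}$ at the constant state $c$, and set
\[
  B_i(x)=\eta''(U(t,x))\,A_i(U(t,x)),\qquad|i|\le r.
\]
These functions are bounded in $C^2(\R/\Z)$, uniformly in $t$. On the stencil of cell $j$, all values of $u$ and $u+e$ are within $\bigO(\dx)$ of $u_j$. Hence Taylor's formula gives
\begin{equation}\label{lin}
  \langle\nabla\eta(u+e)-\nabla\eta(u),f(u+e)-f(u)\rangle=\sum_j\sum_{|i|\le r}e_j\cdot B_i(x_j)e_{j+i}+\bigO(\|e\|^2).
\end{equation}

We first freeze the coefficients. Let $c=U(t,y)$ for a fixed $y$, and let $w\in X$. Summing \eqref{semi.ent} over $j$ and using $\sum_jf_j=0$, we find
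\[
  \langle\nabla\eta(c+\theta w)-\nabla\eta(c),f(c+\theta w)\rangle\le0\qquad\text{for small }\theta.
\]
Since $f(c)=0$, division by $\theta^2$ and the limit $\theta\to0$ give
\begin{equation}\label{frozen}
  \sum_j\sum_{|i|\le r}w_j\cdot B_i(y)w_{j+i}\le0.
\end{equation}

Choose an even function $\chi\in C_c^\infty(\R)$ with $\int\chi^2=1$. For small $\dx$, we can regard
\[
  \chi_j(y)=\dx^{-1/4}\chi\big((y-x_j)/\sqrt{\dx}\big)
\]
as a function on $\R/\Z$. The product $\chi_j\chi_{j+i}$ is even about the point $x_j+i\dx/2$ and is supported within distance $\bigO(\sqrt\dx)$ of it. Its $L^1$ norm is at most one, and its integral equals $1-\frac12\|\chi_j-\chi_{j+i}\|_{L^2}^2=1+\bigO(\dx)$. A second-order Taylor expansion of $B_i$ about that point yields
\[
  \int_{\R/\Z}B_i(y)\chi_j(y)\chi_{j+i}(y)\,\mathrm{d}y=B_i(x_j)+\bigO(\dx).
\]
We insert $w_j=\chi_j(y)e_j$ into \eqref{frozen} and integrate over $y$. This shows that the double sum in \eqref{lin} is at most $C\dx\sum_j|e_j|^2=C\|e\|^2$. Thus (H2) holds with $\varepsilon=\bigO(\dx^p)$, and $\omega$ and $B$ do not depend on $\dx$.

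In Theorem \ref{thm.error}(a), we have $\mathcal E=\bigO(\dx^p)$, because $\tau/\ell\le\dx/\Lambda$ and $2^{-\ell}\le\dx^p$. Since $p\ge2$, the condition $C\mathcal E\le\varrho$ holds for small $\dx$, and the error estimate follows. Each stage value then differs by at most $\dx$, in every cell, from a value of $U$. The range of $U$ is a compact subset of $\Omega$, so all stage values lie in $\Omega^J$ for small $\dx$. For the multivalue scheme, the same argument applies with Theorem \ref{thm.error}(b). This finishes the proof.\hfill$\Box$

\end{document}
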